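\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EFXpz}{\mathrm{EFX}^{+}_{0}}
\newcommand{\EFXzm}{\mathrm{EFX}^{0}_{-}}
\newcommand{\cC}{\mathcal{C}}

\title{Fair Division Under Boolean Valuations:\\ Envy-Free Lotteries over EFX Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible items to agents who value every bundle at zero or one, with no monotonicity assumption. Shah and Verma recently showed that if every agent values the empty bundle at one, then an allocation satisfying $\EFXpz$, a strong form of envy-freeness up to any item, exists and can be found in polynomial time. We strengthen this theorem: there is a lottery over such allocations that is \emph{exactly} envy-free in expectation, and it too can be found in polynomial time with value queries. The result extends to every Boolean profile, with the variant of EFX appropriate to that profile. We then show that truthfulness cannot be added, as no truthful-in-expectation mechanism guarantees $\EFXpz$ on their domain, even for two agents and five items. Finally, we extend the known EF1 guarantees for Boolean valuations under matroid constraints from two agents to any number of agents.
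\end{abstract}

\section{Introduction}

When items cannot be split, envy may be unavoidable. One remedy is to bound it, as in envy-freeness up to one item (EF1) or up to any item (EFX). Another is to randomize, so that nobody is envious in expectation. Each remedy is incomplete on its own. An EFX allocation can favor one of two identical agents, and an envy-free lottery can have very unfair outcomes. \emph{Best-of-both-worlds} fairness~\cite{afsv} asks for a single lottery with both guarantees.

This paper studies that goal for \emph{Boolean valuations}, which are arbitrary functions $v_i:2^M\to\{0,1\}$. The need for randomization is especially clear here, since an envious agent has her worst possible value while another bundle has her best possible value. Shah and Verma~\cite{sv} showed that the achievable guarantees depend on the set $Z$ of agents who value the empty bundle at zero. Their central result concerns the \emph{negative-Boolean} setting $Z=\varnothing$. Answering a question of B\'erczi et al.~\cite{berczi}, they proved that an $\EFXpz$ allocation always exists there and can be computed in polynomial time~\cite[Theorem~3]{sv}.

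They also gave an ex-ante envy-free lottery over Pareto-optimal $\EFXzm$ allocations when $Z\neq\varnothing$~\cite[Theorem~6]{sv}. That lottery is uniform over certain welfare-maximizing allocations. It takes exponential time to compute, and the approach cannot reach $Z=\varnothing$, where every Pareto-optimal allocation may violate EF1~\cite[Proposition~6]{sv}. Nor is it enough to shuffle the bundles of one $\EFXpz$ allocation, because the bundles that an envious agent may hold depend on her own valuation.

\subsection*{Our contributions}

\textbf{Best of both worlds for every Boolean profile} (Sections~\ref{sec:lottery} and~\ref{sec:aligned}). Our main result is that every negative-Boolean instance has an ex-ante envy-free lottery over complete $\EFXpz$ allocations, computable in polynomial time (Theorem~\ref{thm:main}). To our knowledge, existence was not known even with EF1 in place of $\EFXpz$. For $Z\neq\varnothing$, the same theorem gives a polynomial-time lottery over $\EFXzm$ allocations.

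The proof starts from the peel-and-match step of~\cite{sv} and adds control over the direction of envy. Given any order of the agents, we either split off a group whom nobody else envies, or find an EFX allocation in which all envy points forward and every agent of value zero holds a bundle that nobody wants. Linear programming duality then produces the lottery.

\medskip\noindent\textbf{Truthfulness cannot be added} (Section~\ref{sec:truth}). The natural next request is a truthful mechanism with the same guarantees. We prove that none exists. On the negative-Boolean domain, truthfulness in expectation is incompatible with ex-post $\EFXpz$, even without any ex-ante or efficiency requirement (Theorem~\ref{thm:truth}). This contrasts with the case $Z=N$, where a strategyproof $\EFXzm$ mechanism exists~\cite[Theorem~5]{sv}.

\medskip\noindent\textbf{Matroid constraints with many agents} (Section~\ref{sec:matroid}). If the items split into $n$ bases of a strongly base-orderable, split, or regular matroid, then every Boolean profile has an EF1 allocation into bases (Theorem~\ref{thm:matroid}). This was known for $n=2$~\cite[Corollary~1]{sv}. As a consequence, balanced EF1 allocations exist for every $n$.

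\section{Related work}

Table~\ref{tab:known} compares our main theorem with earlier results for Boolean valuations.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Domain & Ex post & Ex ante & Source\\
\midrule
$Z=\varnothing$, identical valuations & $\EFXpz$ & -- & B\'erczi et al.~\cite{berczi}\\
$Z=\varnothing$ & EF1 & -- & Bhaskar et al.~\cite{bhaskar}\\
$Z=\varnothing$ & $\EFXpz$ & -- & Shah and Verma~\cite{sv}\\
$Z=\varnothing$ & $\EFXpz$ & envy-free & Theorem~\ref{thm:main} (polynomial time)\\
\midrule
$Z=N$ & $\EFXzm$ & -- & B\'erczi et al.~\cite{berczi}\\
$Z\ne\varnothing$ & $\EFXzm$, Pareto optimal & envy-free & Shah and Verma~\cite{sv} (exponential time)\\
$Z\ne\varnothing$ & $\EFXzm$ & envy-free & Theorem~\ref{thm:main} (polynomial time)\\
\bottomrule
\end{tabular}
\caption{Guarantees for Boolean valuations and any number of agents.}
\label{tab:known}
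\end{table}

\paragraph{Best-of-both-worlds fairness.} Ex-ante envy-freeness is compatible with ex-post EF1 for additive goods~\cite{afsv} and for additive mixtures of goods and chores~\cite{mixed}. The latter proof, like ours, uses minimax duality to tailor a solution to a fixed vector of weights. Ex-post EFX can be combined with ex-ante envy-freeness for matroid-rank valuations~\cite{bef}. That class restricts marginal values, whereas we restrict the values themselves. For chores with binary marginals, EFX allocations need not exist at all~\cite{lltz}.

\paragraph{Incentives and constraints.} For two additive agents and at least five items, no deterministic truthful mechanism guarantees EF1, for goods~\cite{abcm} or for chores~\cite{chores}. These results do not cover Boolean valuations or randomized mechanisms. Cookson et al.~\cite{balanced} obtain balanced allocations that are envy-free after one removal from each of the two bundles, for arbitrary valuations, when the valuations are identical or $n$ is a prime power. On Boolean valuations their notion equals EF1, and Corollary~\ref{cor:balanced} removes both restrictions on this domain.

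\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $M$ of $m$ items, and agent $i$ has a valuation $v_i:2^M\to\{0,1\}$. Algorithms access the valuations through value queries. Let $Z=\{i:v_i(\varnothing)=0\}$. An instance is \emph{normalized} if $Z=N$ and \emph{negative-Boolean} if $Z=\varnothing$. An \emph{allocation} $A=(A_i)_{i\in N}$ is a partition of $M$ into possibly empty bundles, so all allocations are complete.

Agent $i$ \emph{likes} $S$ if $v_i(S)=1$ and \emph{dislikes} it otherwise. She is \emph{satisfied} if she likes her own bundle, and she \emph{envies} $j$ if she is unsatisfied and likes $A_j$. A bundle is \emph{unwanted} if no agent of the instance likes it. Put
\[
d_A(i,j)=v_i(A_i)-v_i(A_j).
\]
A lottery over allocations is \emph{ex-ante envy-free} if $\mathbb{E}[d_A(i,j)]\ge0$ for all $i\ne j$.

\subsection{Two variants of EFX}

An allocation is EF1 if, whenever $i$ envies $j$, some $e\in A_i\cup A_j$ satisfies $v_i(A_i\setminus\{e\})\ge v_i(A_j\setminus\{e\})$. The EFX variants of~\cite{berczi} require this inequality for every \emph{tested} item, and require that at least one item be tested.
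\begin{itemize}
\item $\EFXpz$ tests the items of $A_j$ whose removal lowers $v_i(A_j)$, and the items of $A_i$ whose removal does not lower $v_i(A_i)$.
\item $\EFXzm$ tests the items of $A_j$ whose removal does not raise $v_i(A_j)$, and the items of $A_i$ whose removal raises $v_i(A_i)$.
\end{itemize}
Both imply EF1. Call $S$ \emph{critical} for $i$ if $S\neq\varnothing$ and $v_i(S\setminus\{e\})\ne v_i(S)$ for all $e\in S$. Part (a) of the next lemma is a form of~\cite[Lemma~4]{sv}.

\begin{lemma}\label{lem:efx}
Suppose that $i$ envies $j$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $i\notin Z$, the pair $(i,j)$ satisfies $\EFXpz$ if and only if $A_i$ is critical for $i$.
\item If $i\in Z$, the pair $(i,j)$ satisfies $\EFXzm$ if and only if $A_j$ is critical for $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $v_i(A_i)=0$ and $v_i(A_j)=1$. In (a), $A_i$ is nonempty and all of its items are tested. Removing such an item ends the envy exactly when it raises the value of $A_i$ to one. Removing a tested item of $A_j$ always ends the envy. In (b), $A_j$ is nonempty and all of its items are tested. Removing such an item ends the envy exactly when it lowers the value of $A_j$ to zero. Removing a tested item of $A_i$ always ends the envy.
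\end{proof}

\subsection{Closed groups}

The following way of shrinking an instance goes back to Kuhn's lone-divider method~\cite{kuhn}. It underlies envy-free matchings~\cite{efm} and the induction in~\cite{sv}.

\begin{definition}
A \emph{closed group} is a nonempty proper subset $Q\subsetneq N$, together with pairwise disjoint bundles $(B_q)_{q\in Q}$, such that each $q\in Q$ likes $B_q$ and no agent outside $Q$ likes any $B_q$. Its \emph{residual instance} has agents $N\setminus Q$ and items $M\setminus\bigcup_q B_q$.
\end{definition}

\begin{lemma}\label{lem:closed}
Take an ex-ante envy-free lottery for the residual instance of a closed group, and extend every outcome by giving $B_q$ to each $q\in Q$. The extended lottery is ex-ante envy-free, and no outcome gains an envious pair.
\end{lemma}
\begin{proof}
Members of $Q$ are always satisfied, and all other agents value each $B_q$ at zero. Hence $d_A(i,j)\ge0$ in every outcome whenever $i$ or $j$ lies in $Q$.
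\end{proof}

We use Hall's theorem in the following algorithmic form.

\begin{lemma}\label{lem:hall}
Given a bipartite graph between a set of agents and a family $\cC$ of bundles, one can find in polynomial time either a matching that saturates $\cC$, or a set $Q$ of agents and distinct members $S$, $(B_q)_{q\in Q}$ of $\cC$ such that each $q\in Q$ is adjacent to $B_q$ and no agent outside $Q$ is adjacent to $S$ or to any $B_q$. In the second case $|Q|\le|\cC|-1$, and $Q\ne\varnothing$ if $S$ has a neighbor.
\end{lemma}
\begin{proof}
Compute a maximum matching. If it misses some $S\in\cC$, let $Q$ be the set of agents reachable from $S$ by alternating paths. By maximality each $q\in Q$ is matched, say to $B_q$. Every neighbor of $S$ or of some $B_q$ is reachable, and so belongs to $Q$.
\end{proof}

\section{Best of Both Worlds for Every Boolean Profile}
\label{sec:lottery}

\begin{theorem}\label{thm:main}
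Every Boolean instance has an ex-ante envy-free lottery, supported on at most $n(n-1)+1$ allocations, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $Z=\varnothing$, every allocation in the support is $\EFXpz$;
\item if $Z\ne\varnothing$, every allocation in the support is $\EFXzm$.
\end{enumerate}
The lottery can be computed deterministically in time polynomial in $n$ and $m$.
\end{theorem}

Neither variant can serve in both cases: $\EFXzm$ can fail to exist when $Z=\varnothing$~\cite[Theorem~4]{sv}, and $\EFXpz$ when $Z=N$~\cite{berczi}. Pareto optimality cannot be added either. In (a), it conflicts with EF1~\cite[Proposition~6]{sv}. In (b), it requires exponentially many queries, since if one agent likes a single nonempty bundle and the others like nothing, the algorithm must locate that bundle.

\subsection{Aligned allocations}

The lottery is assembled from allocations of the following kind.

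\begin{definition}
Let $\prec$ be a linear order on $N$. An allocation is \emph{aligned with $\prec$} if
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item every unsatisfied agent holds an unwanted bundle, and
\item whenever $i$ envies $j$, we have $i\prec j$.
\end{enumerate}
\end{definition}

Section~\ref{sec:aligned} proves the next two propositions.

\begin{proposition}\label{prop:negative}
Given a negative-Boolean instance and an order $\prec$, one can find in polynomial time either a closed group or an $\EFXpz$ allocation aligned with $\prec$.
\end{proposition}

\begin{proposition}\label{prop:normalized}
Given a normalized instance and an order $\prec$, one can find in polynomial time either a closed group or an $\EFXzm$ allocation aligned with $\prec$.
\end{proposition}

Alignment lets us meet any single nonnegative combination of the envy constraints. For $w=(w_{ij})_{i\ne j}$, write $\langle w,d_A\rangle=\sum_{i\ne j}w_{ij}\,d_A(i,j)$.

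\begin{lemma}\label{lem:weights}
Given rational weights $w\ge0$, one can compute in polynomial time an order $\prec$ such that $\langle w,d_A\rangle\ge0$ for every allocation $A$ aligned with $\prec$.
\end{lemma}
\begin{proof}
Regard $w_{ij}$ as the weight of an arc $i\to j$. While the arcs of positive weight contain a directed cycle, subtract the smallest weight on that cycle from all of its arcs. Each step removes an arc, so after at most $n(n-1)$ steps we obtain $w=c+w'$. Here $c\ge0$ is a circulation, and $w'\ge0$ has acyclic support. Choose $\prec$ so that $j\prec i$ whenever $w'_{ij}>0$.

Let $A$ be aligned with $\prec$. If $w'_{ij}>0$, then $i$ does not envy $j$ by (A2). Thus $\langle w',d_A\rangle\ge0$.

By (A1), $v_i(A_j)\le v_j(A_j)$ for all $i,j$, because either $j$ is satisfied or nobody likes $A_j$. Therefore
\[
\langle c,d_A\rangle\ \ge\ \sum_{i\ne j}c_{ij}\bigl(v_i(A_i)-v_j(A_j)\bigr)
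\ =\ \sum_i v_i(A_i)\sum_{j\ne i}(c_{ij}-c_{ji})\ =\ 0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the ellipsoid method in its standard form~\cite[Chapter~6]{gls}. Given a separation oracle for a polyhedron in $\mathbb{R}^k$ defined by inequalities of encoding length at most $\varphi$, it deterministically finds a point of the polyhedron or reports that there is none. Its running time and its number of oracle calls are polynomial in $k$ and $\varphi$.

\begin{proof}
If $\varnothing\ne Z\ne N$, then the agents outside $Z$, each holding the empty bundle, form a closed group. The residual instance is normalized. By Lemma~\ref{lem:closed}, it therefore suffices to treat normalized and negative-Boolean instances. Both classes are preserved under passing to a residual instance. Call an allocation \emph{fair} if it satisfies the variant of EFX required for the class at hand.

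The case $n=1$ is trivial. For $n\ge2$, we give a polynomial-time procedure that returns either the required lottery or a closed group. In the latter case we recurse and apply Lemma~\ref{lem:closed}, which happens at most $n-1$ times.

Run the ellipsoid method in $\mathbb{R}^{n(n-1)}$, with $\varphi$ large enough for all inequalities whose coefficients and right-hand side lie in $\{-1,0,1\}$. Answer a query $w$ as follows.
\begin{itemize}
\item If some $w_{ij}<0$, return the violated inequality $x_{ij}\ge0$.
\item Otherwise, compute the order of Lemma~\ref{lem:weights} and apply Proposition~\ref{prop:negative} or~\ref{prop:normalized}. If this gives a closed group or an envy-free allocation, stop and output it. If not, it gives a fair allocation $A$ with $d_A\ne0$ and $\langle w,d_A\rangle\ge0$. Return the violated inequality $\langle x,d_A\rangle\le-1$.
\end{itemize}
These answers are valid for the empty polyhedron. So, unless we stop earlier, the method reports emptiness after polynomially many steps. Let $A^1,\dots,A^T$ be the allocations found. The same answers are valid for the polyhedron
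\[
\{x\ge0:\ \langle x,d_{A^t}\rangle\le-1\text{ for }t=1,\dots,T\},
\]
and the method is deterministic, so this polyhedron is empty as well.

By Farkas' lemma, there is a vector $\lambda\ge0$ with
\[
\sum_{t}\lambda_t=1\qquad\text{and}\qquad\sum_t\lambda_t\,d_{A^t}(i,j)\ge0\quad\text{for all }i\ne j .
\]
This linear system has polynomial size, so we can compute a basic feasible solution. Such a solution has at most $n(n-1)+1$ positive entries. The lottery that selects $A^t$ with probability $\lambda_t$ is ex-ante envy-free, and all of its outcomes are fair.
\end{proof}

\section{Constructing Aligned EFX Allocations}
\label{sec:aligned}

\subsection{Negative-Boolean valuations}

Throughout this subsection every agent likes $\varnothing$. The first lemma adapts one round of the peel-and-match algorithm of Shah and Verma~\cite{sv}.

\begin{lemma}\label{lem:round}
Let $d\in W\subseteq N$ and $R\subseteq M$. In polynomial time one can find either a partition of $R$ among $W$ that satisfies all of $W$, or a set $Q\subseteq W\setminus\{d\}$ and pairwise disjoint subsets $S$, $(B_q)_{q\in Q}$ of $R$ with the following properties. Each $q\in Q$ likes $B_q$; no agent of $W\setminus Q$ likes $S$ or any $B_q$; and
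\begin{enumerate}[label=\textup{(\roman*)}]
\item $|W\setminus Q|\ge2$ and $S$ is critical for $d$, or
\item $W\setminus Q=\{d\}$ and $S\cup\bigcup_qB_q=R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\cC=\varnothing$ and $R'=R$. While $|\cC|<|W|-1$ and $d$ dislikes $R'$, do the following. Starting from $C=R'$, delete single items from $C$ for as long as this can be done with $d$ still disliking $C$. Since $d$ likes $\varnothing$, the resulting $C$ is nonempty, and so it is critical for $d$. Add $C$ to $\cC$ and remove its items from $R'$.

Apply Lemma~\ref{lem:hall} to the graph joining each agent of $W\setminus\{d\}$ to the members of $\cC$ that she likes. Suppose that no matching saturates $\cC$. The lemma then supplies $Q$, $S$ and $(B_q)$ with $|Q|\le|W|-2$. Agent $d$ dislikes every member of $\cC$, so all requirements hold, with alternative (i).

Suppose instead that a matching saturates $\cC$. If $d$ likes $R'$, give her $R'$, assign $\cC$ by the matching, and give $\varnothing$ to the rest of $W$. This satisfies all of $W$. If $d$ dislikes $R'$, then $|\cC|=|W|-1$. We take $Q=W\setminus\{d\}$ with the matched bundles and $S=R'$, which gives alternative (ii).
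\end{proof}

Giving $S$ to $d$ and recursing would yield $\EFXpz$, as in~\cite{sv}. However, an agent who has already received a bundle may like $S$, which would violate (A1). In that event we either find a closed group or use $S$ to satisfy a previously unsatisfied agent.

Algorithm~\ref{alg:align} keeps a set $W$ of \emph{waiting} agents and a set $R$ of unallocated items. The other agents are \emph{served}, and their bundles partition $M\setminus R$. Let $U$ be the set of served agents who are unsatisfied. Let $D$ be the directed graph on $N$ with an arc $i\to j$ whenever $j\ne i$ is served and $i$ likes $A_j$. The sets $R$ and $U$ and the graph $D$ always refer to the current bundles. Every agent is considered reachable from herself.

\begin{algorithm}[ht]
\caption{\textsc{Align}}\label{alg:align}
\DontPrintSemicolon
\KwIn{A negative-Boolean instance and an order $\prec$.}
\KwOut{A closed group, or an $\EFXpz$ allocation aligned with $\prec$.}
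$W\leftarrow N$\;
\While{$W\ne\varnothing$}{
 let $d$ be the first agent of $W$, and apply Lemma~\ref{lem:round} to $d$, $W$ and $R$\;
 \lIf{it returns a partition}{serve $W$ accordingly and \Return $A$}
 serve each $q\in Q$ with $B_q$\;
 $K\leftarrow\{i:\text{some agent who likes $S$ is reachable from $i$ in $D$}\}$\;
 \uIf{$K=\varnothing$}{serve $d$ with $S$\;}
 \uElseIf{$K\cap U=\varnothing$}{\Return the group $K$ with its current bundles\;}
 \Else{
  let $u$ be the last agent of $K\cap U$\;
  take a simple path $u=i_0\to\dots\to i_k$ in $D$, with $k\ge0$, such that $i_k$ likes $S$\;
  return $A_u$ to $R$; give $i_t$ the old bundle of $i_{t+1}$ for each $t<k$; give $S$ to $i_k$\;
 }
}
\Return $A$\;
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
We show that the following hold at the start of every iteration.
\begin{enumerate}[label=(I\arabic*),leftmargin=*]
\item No waiting agent likes the bundle of a served agent.
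\item Every $u\in U$ holds an unwanted bundle that is critical for her.
\item Every $u\in U$ precedes all waiting agents, and all other agents reachable from $u$ in $D$.
\end{enumerate}
Initially nobody is served, so they hold. Consider an iteration.

\emph{Lemma~\ref{lem:round} returns a partition.} The resulting allocation is complete, and its unsatisfied agents are those in $U$. By (I2) and Lemma~\ref{lem:efx}(a), it satisfies (A1) and $\EFXpz$. If $u\in U$ envies $j$, then either $j$ was waiting or $u\to j$ was an arc. So (I3) gives (A2).

In the remaining cases we first serve $Q$. This preserves (I1) by Lemma~\ref{lem:round}, and it does not affect (I2). All new arcs end in $Q$. Members of $Q$ were waiting, so by (I1) no arc leads from $Q$ to an agent outside $Q$. Hence the only agents who become reachable from some $u\in U$ are members of $Q$, and they come after $u$. Thus (I3) is preserved.

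The agents who are still waiting, including $d$, dislike $S$ and have no outgoing arcs. So none of them lies in $K$. There are now three cases.

\emph{Case 1: $K=\varnothing$.} Then $S$ is unwanted. After $d$ receives it, no arc enters or leaves $d$. If alternative (i) of Lemma~\ref{lem:round} holds, then some agent is still waiting, $S$ is critical for $d$, and $d$ precedes all waiting agents. The three invariants follow.

If alternative (ii) holds, then all agents are served and all items are allocated, so the algorithm ends. Agent $d$ holds an unwanted bundle and envies nobody. For the other unsatisfied agents, (I2) and (I3) give (A1), (A2) and $\EFXpz$ as before.

\emph{Case 2: $K\ne\varnothing$ and $K\cap U=\varnothing$.} Every member of $K$ is served and satisfied, and $d\notin K$. By the definition of $K$, anyone who likes the bundle of a member of $K$ belongs to $K$. So $K$ is a closed group.

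\emph{Case 3: $K\cap U\ne\varnothing$.} Each of $i_1,\dots,i_k$ has an incoming arc, so by (I2) none of them lies in $U$. After the shift every agent on the path is satisfied. Thus $U$ loses exactly $u$, and (I2) is preserved. The only newly allocated bundle is $S$, which no waiting agent likes, so (I1) is preserved. Agent $d$ is still waiting.

To check (I3), fix $u'\in U\setminus\{u\}$. Write $\Gamma(i)$ for the set of agents reachable from $i$ just before the shift.
\begin{itemize}
\item Suppose $u'\notin K$. Then $\Gamma(u')$ is disjoint from $K$, which contains the path. So no member of $\Gamma(u')$ likes $S$ or any bundle that changes hands. The set reachable from $u'$ is unchanged.
\item Suppose $u'\in K$. Then $u'\prec u$ by the choice of $u$. Put $Y=\Gamma(u')\cup\Gamma(u)$. By (I3), $u'$ precedes every other member of $Y$. Before the shift, every allocated bundle liked by a member of $Y$ was held within $Y$. This remains true afterwards, because $Y$ contains the path, and $S$ and all shifted bundles go to agents on the path. Hence everyone now reachable from $u'$ lies in $Y$.
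\end{itemize}
In both situations (I3) is preserved.

\emph{Running time.} Served agents stay served, and satisfied agents stay satisfied. Case 1 serves a new agent, and Case 3 satisfies a new agent. Hence there are at most $2n+1$ iterations, each of which takes polynomial time.
\end{proof}

\subsection{Normalized valuations}

This case is simpler, because one can cut bundles that meet the EFX condition for all agents at once.

\begin{proof}[Proof of Proposition~\ref{prop:normalized}]
Start with $\cC=\varnothing$ and $R=M$. While $|\cC|<n-1$ and somebody likes $R$, do the following. Starting from $C=R$, delete single items for as long as this can be done with somebody still liking $C$. Add $C$ to $\cC$ and remove its items from $R$. The set $C$ is nonempty and each $C\setminus\{e\}$, $e\in C$, is unwanted. So $C$ is critical for everyone who likes it. If somebody likes $R$ when the loop ends, add $R$ to $\cC$ as well. In that case $|\cC|=n$.

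Join each agent to the members of $\cC$ that she likes. Every member has a neighbor. So if no matching saturates $\cC$, Lemma~\ref{lem:hall} gives a closed group. Otherwise, compute a saturating matching that maximizes the sum of the positions of the matched agents in $\prec$.

If $|\cC|=n$, the matching is a complete allocation that satisfies everyone, and we are done. If $|\cC|<n$, give $R$ to one unmatched agent and $\varnothing$ to the others. These bundles are unwanted, so (A1) holds. Suppose that $i$ envies $j$. Then $i$ is unmatched and $A_j\in\cC$. If $j\prec i$, replacing $j$ by $i$ would improve the matching, so (A2) holds. Finally, $A_j$ is critical for $i$, and Lemma~\ref{lem:efx}(b) gives $\EFXzm$.
\end{proof}

\section{Truthfulness Cannot Be Added}
\label{sec:truth}

A randomized mechanism maps each reported profile to a lottery over allocations. It is \emph{truthful in expectation} if no agent can raise her expected value by misreporting, whatever the others report. This includes all deterministic strategyproof mechanisms.

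On normalized instances, truthfulness is compatible with both fairness guarantees. Indeed, running the mechanism of~\cite[Theorem~5]{sv} with a uniformly random tie-breaking order produces the lottery of~\cite[Theorem~6]{sv}. The negative-Boolean domain behaves differently.

\begin{theorem}\label{thm:truth}
For two negative-Boolean agents and five items, no truthful-in-expectation mechanism always returns an allocation that is $\EFXpz$ for the reported valuations.
\end{theorem}
\begin{proof}
Let $M=\{1,\dots,5\}$, and suppose that such a mechanism exists. Relabel the agents and the items uniformly at random, run the mechanism, and undo the relabeling. This preserves both properties, so we may assume that the mechanism commutes with all relabelings.

We use three kinds of valuations.
\begin{itemize}
\item $f$ likes exactly the bundles of size at most one.
\item $g$ likes exactly those bundles and $\{1,2\}$.
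\item For a triangle-free graph $H$ on $M$, $y_H$ likes exactly $\varnothing$, the edges of $H$, and the triples whose complement is not an edge of $H$.
\end{itemize}
An agent who reports $f$ or $g$ never receives four or more items. She would envy the other agent while holding a bundle that is not critical for her, contrary to Lemma~\ref{lem:efx}(a).

\emph{Step 1: the profiles $(f,f)$ and $(g,f)$.} At both profiles, the bundles have sizes two and three. By symmetry, each of the $20$ such allocations has probability $1/20$ at $(f,f)$.

Let $\mu$ be the distribution of the first agent's bundle at $(g,f)$. With true valuation $g$ she could report $f$, so truthfulness gives $\mu(\{1,2\})\ge1/20$. Also $\mu(\{3,4,5\})=0$, since with this bundle she would be envious, and it is not critical for $g$.

For a pair $P$, put $\delta(P)=\mu(P)-\mu(M\setminus P)$. Then $\varepsilon:=\delta(\{1,2\})\ge1/20$. By symmetry, $\delta$ is constant on the six pairs that meet $\{1,2\}$ in one item. It also has a common value $\beta$ on the three pairs inside $\{3,4,5\}$.

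\emph{Step 2: choosing $H$.} For every pair $P$, the valuation $y_H$ likes exactly one of $P$ and $M\setminus P$. Hence
\[
\mathbb{E}_{S\sim\mu}[y_H(S)]=\frac12+\frac12\Bigl(\sum_{P\in H}\delta(P)-\sum_{P\notin H}\delta(P)\Bigr).
\]
Consider the bipartite graphs with edge sets
\[
H_1=\{12,13,14,15\}\qquad\text{and}\qquad H_2=\{12,14,15,23,34,35\}.
\]
Each contains the edge $12$ and exactly three of the six pairs that meet $\{1,2\}$ in one item. They contain zero and two of the pairs inside $\{3,4,5\}$, respectively. The expectation is therefore $\frac12+\frac12(\varepsilon-3\beta)$ for $H_1$ and $\frac12+\frac12(\varepsilon+\beta)$ for $H_2$.

Let $y=y_{H_1}$ if $\beta\le0$, and $y=y_{H_2}$ otherwise. Then $\mathbb{E}_{S\sim\mu}[y(S)]\ge21/40$. At the profile $(y,f)$, the first agent could report $g$. So she is satisfied there with probability at least $21/40$.

\emph{Step 3: the profile $(y,y)$.} If the bundles have sizes two and three, exactly one of them is liked, and the holder of the other is envious. A disliked pair is not critical, because $y$ dislikes singletons. A disliked triple is not critical, because $H$ has no triangle. If the sizes are zero and five, the holder of $M$ is envious and $M$ is not critical. By Lemma~\ref{lem:efx}(a), the sizes must be one and four.

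By symmetry, the second agent receives a singleton with probability $1/2$ at $(y,y)$. At the profile $(y,f)$ she could report $y$. So she is satisfied there with probability at least $1/2$.

\emph{Step 4: the contradiction.} At $(y,f)$, if the second agent is satisfied, then the first holds at least four items and is unsatisfied. The two probabilities therefore sum to at most one. But Steps 2 and 3 show that they sum to at least $41/40$.
\end{proof}

\section{Matroid Constraints}
\label{sec:matroid}

Call a matroid on $M$ \emph{reversible} if every ordered pair $(B,B')$ of disjoint bases can be turned into $(B',B)$ by a sequence of symmetric exchanges. Each exchange swaps one item of the first set with one item of the second, and must leave both sets bases. Strongly base-orderable matroids are reversible directly from their definition. Split matroids~\cite{split} and regular matroids~\cite{regular} are also reversible. Shah and Verma~\cite[Theorem~7]{sv} discovered the link between such exchanges and EF1 for two Boolean agents. Combining their walk along exchanges with Lemma~\ref{lem:hall} handles any number of agents.

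\begin{theorem}\label{thm:matroid}
Suppose that $M$ is a union of $n$ disjoint bases of a reversible matroid. Then every Boolean profile has an EF1 allocation in which every bundle is a basis.
\end{theorem}
\begin{proof}
Say that $i$ \emph{covers} $B$ if she likes $B$ or some $B\setminus\{e\}$. Say that $B$ is \emph{harmless} to $i$ if she dislikes $B$ or some $B\setminus\{e\}$. The pair $(i,j)$ satisfies EF1 whenever $i$ covers $A_i$ or $A_j$ is harmless to $i$.

We show by induction on $|W|$ that the union of any $|W|$ disjoint bases has an EF1 allocation into bases among any set $W$ of agents. The case $W=\varnothing$ is trivial. It suffices to partition the union into bases and assign some of them to a nonempty set $Q\subseteq W$, one each, so that every assigned basis is covered by its owner and harmless to all of $W\setminus Q$. Induction on the remaining bases then completes the allocation.

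Call a basis \emph{covered} if some agent of $W$ covers it. There are three cases for the given bases.

\emph{No basis is covered.} Then any assignment is envy-free.

\emph{Every basis is covered.} Apply Lemma~\ref{lem:hall} to the covering relation. A saturating matching lets us take $Q=W$. Otherwise the lemma gives a nonempty $Q$ with bases that nobody in $W\setminus Q$ covers, and such bases are harmless to them.

\emph{Some basis $B$ is covered and some basis $B'$ is not.} Follow a sequence of exchanges from $(B,B')$ to $(B',B)$. At some step the first basis changes from a covered set $C$ to an uncovered set $C'$. The set $C\cap C'$ is obtained from each of them by deleting one item. Nobody in $W$ likes it, because $C'$ is uncovered. So $C$ is harmless to all of $W$. Replace $B,B'$ by the bases $C$ and $(B\cup B')\setminus C$, and assign $C$ to an agent who covers it.
\end{proof}

An allocation is \emph{balanced} if its bundle sizes differ by at most one.

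\begin{corollary}\label{cor:balanced}
Every Boolean instance has a balanced EF1 allocation.
\end{corollary}
\begin{proof}
Assume $m\ge1$, and let $r=\lceil m/n\rceil$. As in~\cite{balanced}, add $nr-m<n$ dummy items, which all valuations ignore. The sets with at most $r$ items and at most one dummy form a matroid, and its ground set splits into $n$ bases.

This matroid is reversible. Pair the items of two disjoint bases, matching dummy with dummy if both contain one, and swap one pair at a time. Now apply Theorem~\ref{thm:matroid} and discard the dummies. Every bundle keeps $r-1$ or $r$ items. EF1 is preserved, because deleting a dummy never ends any envy.
\end{proof}

\section{Discussion}

For Boolean valuations, exact envy-freeness in expectation can be added to the known EFX guarantees, in polynomial time, whatever values the agents give the empty bundle. Those values still matter for incentives. Truthfulness is compatible with $\EFXzm$ on normalized instances, and incompatible with $\EFXpz$ on negative-Boolean instances.

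Two questions remain. First, the proof of Theorem~\ref{thm:truth} uses the full strength of $\EFXpz$. It does not settle the question of Shah and Verma~\cite{sv} of whether a strategyproof EF1 mechanism exists for all Boolean profiles. Second, Theorem~\ref{thm:matroid} gives a single allocation, and we do not know whether it can be combined with ex-ante envy-freeness. Lemma~\ref{lem:weights} is unaffected by constraints, so a constrained version of Propositions~\ref{prop:negative} and~\ref{prop:normalized} would suffice.

\end{document}
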